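# Optimal remainders for the ground state energy of the magnetic Laplacian on corner domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first eigenvalue of the semiclassical Neumann magnetic Laplacian on a corner domain is, to leading order, $h$ times the lowest ground state energy of its tangent problems. We prove that in every dimension the remainder is $O(h^{1+1/(2\nu+3)})$, where $\nu$ counts the nested non-polyhedral singularities of the domain. In dimension 3 this gives $h^{4/3}$ for polyhedral domains and $h^{6/5}$ in the presence of conical points. We show that the exponent is optimal for every $n\ge3$ and every possible $\nu$. The estimates rest on a Gaussian averaging of gauge transforms and on a recursion that needs no generalized eigenvector. Optimality follows from a Hardy inequality on almost flat cones.

## 1. Introduction of the problem and main results

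This paper is concerned with the lowest eigenvalue of the Neumann magnetic Laplacian in a strong field, on a bounded domain that may have edges, vertices and conical points. This eigenvalue governs the onset of surface superconductivity [FH]. Bonnaillie-Noël, Dauge and Popoff [BDP] identified its leading term on a general class of corner domains, and bounded the remainder in dimension 3. Our purpose is to find the optimal order of this remainder in every dimension.

### 1.1. The magnetic Laplacian and its lowest eigenvalue

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a corner domain (see Section 3). Let $A\in C^2(\overline\Omega)$ be a real magnetic potential, identified with a 1-form, and let $B=dA$. For $h>0$ we set
$$q_h[A](u)=\int_\Omega|(-ih\nabla+A)u|^2\,dx,\qquad \lambda_h(A,\Omega)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{q_h[A](u)}{\|u\|^2}.$$
The domain need not be simply connected, and the field may vanish.

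### 1.2. Local ground state energies

For $x\in\overline\Omega$, let $\Pi_x$ be the tangent cone and $B_x$ the field frozen at $x$. The *local energy* $E(B_x,\Pi_x)$ is the bottom of the spectrum of the Neumann magnetic Laplacian on $\Pi_x$, with constant field $B_x$ and $h=1$. We write
$$\mathscr E(B,\Omega)=\inf_{x\in\overline\Omega}E(B_x,\Pi_x).$$

**Theorem 1.1.** *In every dimension, the local energy is lower semicontinuous on $\overline\Omega$ and locally Lipschitz on each stratum. In particular $\mathscr E(B,\Omega)$ is a minimum.*

### 1.3. Asymptotic formulas with remainders

The remainder depends on an integer $\nu(\Omega)\in\{0,\dots,n-2\}$, introduced in [BDP, §5.3], which we call the *depth* of $\Omega$. It vanishes exactly for polyhedral domains, a class that includes smooth domains and curvilinear polyhedra. A three-dimensional domain with a conical point has depth 1. We set
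$$\alpha_\nu=\frac1{2\nu+3}.$$

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^n$ be a corner domain of depth $\nu$. There is $C_\Omega>0$ such that, for all $A\in C^2(\overline\Omega)$ and all $h>0$,*
$$\big|\lambda_h(A,\Omega)-h\,\mathscr E(B,\Omega)\big|\le C_\Omega\,\|A\|_{W^{2,\infty}(\Omega)}^{1-\alpha_\nu}\;h^{1+\alpha_\nu}.\tag{1.1}$$

Thus the remainder is $O(h^{4/3})$ for polyhedral domains in any dimension. One might expect this rate for all corner domains. This is false, and (1.1) is the correct statement.

**Theorem 1.3.** *Let $n\ge3$ and $0\le\nu\le n-2$. There exist a corner domain $\Omega\subset\mathbb R^n$ of depth $\nu$, a smooth potential whose field does not vanish on $\overline\Omega$, and $c>0$ such that, for small $h$,*
$$\lambda_h(A,\Omega)-h\,\mathscr E(B,\Omega)\ge c\,h^{1+\alpha_\nu}.$$

Hence the optimal exponent on the class of all corner domains of $\mathbb R^n$ is $2n/(2n-1)$. For $n=2$, the value $4/3$ is attained by fields that vanish along a curve [PK].

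### 1.4. Contents and notation

Section 2 reviews earlier work and Section 3 describes the domains. Section 4 contains the perturbation estimates and the proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Sections 5 and 6. Two standard identities are recalled in the Appendix.

Open balls are denoted by $\mathcal B(x,r)$, and $\mathcal B_r=\mathcal B(0,r)$. Matrices carry the Hilbert–Schmidt norm, and $D=-i\partial$. A *test function* on an open set $\mathcal O$, supported in $X\subset\mathbb R^n$, is an element of $H^1(\mathcal O)$ that vanishes outside a compact subset of $X$. Its support may meet $\partial\mathcal O$.

## 2. State of the art

### 2.1. Regular domains

For a general variable field in dimension 2 or 3, the known two-sided remainder is $O(h^{5/4})$, see [HM1, §9] and [FH, Theorem 9.1.1]. So Theorem 1.2 improves the lower bound even for smooth domains.

For a constant field in dimension 3, Helffer and Morame [HM2] obtained the rate $h^{4/3}$, and a second term under generic assumptions. For the unit ball and a unit field, $\mathscr E$ is the de Gennes constant $\Theta_0\simeq0.59$, and their result reads
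$$\lambda_h=\Theta_0h+\gamma_0h^{4/3}+o(h^{4/3}),\qquad\gamma_0>0,\tag{2.1}$$
see also [FP]. Finer expansions are available under non-degeneracy hypotheses [HR, AAHR].

### 2.2. Corner domains

To our knowledge, the best general estimates are those of [BDP, Theorems 5.1, 9.1, 11.1 and §5.3]. The table lists the powers of $h$ in the remainders.

| Domain | Lower bound [BDP] | Upper bound [BDP] | Theorem 1.2 |
|---|---|---|---|
| $n=3$, polyhedral | $5/4$ | $5/4$ ($4/3$ if $A\in C^3$) | $4/3$ |
| $n=3$, conical points | $11/10$ | $11/10$ ($9/8$ if $A\in C^3$) | $6/5$ |
| $n\ge4$ | $1+1/(3\cdot2^{\nu+1}-2)$ | no rate | $1+1/(2\nu+3)$ |

The upper bounds of [BDP] and the semicontinuity proved there rely on a classification of three-dimensional model problems. The case $n\ge4$ is left open in [BDP, §§12.2–12.3], see also [Po].

For the Robin Laplacian with large parameter $\beta$, Bruneau and Popoff [BP] obtained the relative error $\beta^{-2/(2\nu+3)}$ in any dimension. This matches our exponent if $\beta=h^{-1/2}$. The multiscale localization of Section 5 originates in [BDP] and [BP].

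### 2.3. Perturbation of the field

Spectral edges are Lipschitz under constant or slowly varying perturbations of the field in various boundaryless settings, see Bellissard [Be], Cornean [Co] and Cornean–Purice [CP]. Lemma 4.1 is an inequality of this kind for the bottom of the spectrum, on an arbitrary open set. Its proof is inspired by Lieb's averaging argument [Li] and by the universal connections of Narasimhan and Ramanan [NR].

## 3. Corner domains and their depth

### 3.1. Tangent cones

We use the classes of [BDP, §3.1]. A cone is an open set invariant under positive dilations. It is *tangent* to an open set $\mathcal O$ at $x$ if a local $C^\infty$ diffeomorphism, sending $x$ to $0$ with differential the identity, maps $\mathcal O$ locally onto it.

Let $\mathfrak P_1=\{\mathbb R,\mathbb R_+,\mathbb R_-\}$. A *corner domain* of $\mathbb R^n$ or $\mathbb S^n$ is a bounded connected open set with a tangent cone in $\mathfrak P_n$ at each point of its closure. For $n\ge2$, $\mathfrak P_n$ consists of the cones whose section is a corner domain of $\mathbb S^{n-1}$, the full sphere corresponding to $\mathbb R^n$. A cone is *polyhedral* if its boundary lies in finitely many hyperplanes through $0$.

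Let $\Pi\in\mathfrak P_n$. Let $S(\Pi)$ be the largest subspace whose translations preserve $\Pi$, and $d(\Pi)$ its codimension. We take two facts from [BDP, §§3.1, 3.2, 3.4].

- **(F1)** $\mathfrak P_n$ is invariant under linear isomorphisms, and $\Pi$ has a tangent cone $\Pi_x\in\mathfrak P_n$ at each $x\in\overline\Pi$.
- **(F2)** $\Pi_x=\Pi$ if $x\in S(\Pi)$, and $d(\Pi_x)<d(\Pi)$ otherwise. Cones with $d\le2$ are polyhedral.

In a local map onto $\Pi$, the stratum through the base point corresponds to $S(\Pi)$. Two more facts follow by induction on $n$.

- **(F3)** $\Pi$ is the interior of its closure. Indeed, this property passes from tangent cones to sections, and from a section to its cone.
- **(F4)** $\mathbb R\times\Pi$ and $\mathbb R_+\times\Pi$ belong to $\mathfrak P_{n+1}$. Indeed, their sections are connected. They are locally diffeomorphic to $\Pi$ where the new coordinate is nonzero, and elsewhere to the product of $\mathbb R$ or $\mathbb R_+$ with the section of $\Pi$.

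**Definition 3.1.** We set $\nu(\Pi)=0$ if $\Pi$ is polyhedral, and otherwise
$$\nu(\Pi)=1+\max\{\nu(\Pi_x):x\in\overline\Pi\setminus S(\Pi)\}.$$
The depth of $\Omega$ is $\nu(\Omega)=\max_{x\in\overline\Omega}\nu(\Pi_x)$.

By (F2), this recursion terminates and $\nu\le n-2$. The depth of a cone is unchanged by linear isomorphisms and by products with $\mathbb R$.

### 3.2. Polyhedral cones

We call $\mathcal B(c,r)$ a *conical ball* for $\mathcal O$ if $c\in\overline{\mathcal O}$ and $\mathcal O$ coincides in this ball with $c+\Pi_c$, where $\Pi_c$ is its tangent cone at $c$.

**Lemma 3.2.** *Let $\Pi\in\mathfrak P_n$ be polyhedral. There is $\kappa\ge1$ such that every ball $\mathcal B(x,\rho)$ with $x\in\overline\Pi$ lies in a conical ball $\mathcal B(c,r)$ with $\rho\le r\le\kappa\rho$. Only finitely many cones $\Pi_c$ occur.*

*Proof.* Let $\partial\Pi\subset H_1\cup\dots\cup H_J$. Choose $C_0\ge1$ such that
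$$\operatorname{dist}\Big(x,\bigcap_{i\in I}H_i\Big)\le C_0\max_{i\in I}\operatorname{dist}(x,H_i)$$
for all $x$ and all nonempty $I$. Put $p=2C_0+2$. Among the numbers $t=\rho p^j$, $0\le j\le J$, there is one for which no distance $\operatorname{dist}(x,H_i)$ lies in $[t,pt)$.

Let $I=\{i:\operatorname{dist}(x,H_i)<t\}$. Let $c$ be the projection of $x$ on $\bigcap_IH_i$, with $c=x$ if $I=\emptyset$, and let $r=(C_0+1)t$. Then $\mathcal B(x,\rho)\subset\mathcal B(c,r)$. This ball meets only the $H_i$ with $i\in I$, and they all contain $c$. By (F3), in this ball $\Pi$ is the interior of the closure of a union of chambers of the arrangement $(H_i)_{i\in I}$. Both assertions follow. ∎

## 4. Tangent operators and their perturbations

### 4.1. Perturbation of the potential

On a ball of radius $\rho$, the Cauchy–Schwarz inequality bounds the cost of linearizing the potential by $h^{1/2}\rho^2+\rho^4$. The next lemma reduces this cost to $h\rho$.

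**Lemma 4.1.** *Let $\mathcal O,X\subset\mathbb R^n$ be open. Let $A,a$ be real $C^1$ vector fields on $\mathcal O\cap X$, bounded on bounded sets, with $|\nabla a|\le L$. Let $V$ be a bounded real function. If*
$$q_h[A+a](u)\ge\int V|u|^2$$
*for all test functions supported in $X$, then for the same functions*
$$q_h[A](u)\ge\int(V-\sqrt n\,hL)|u|^2 .$$
*In particular, the infima of the two Rayleigh quotients differ by at most $\sqrt n\,hL$.*

*Proof.* We may assume $L>0$. Let $\gamma(\eta)=(2\pi\sigma^2)^{-n/4}e^{-|\eta|^2/4\sigma^2}$, so that $\gamma^2$ is the centered Gaussian density with covariance $\sigma^2I$. For $\xi\in\mathbb R^n$ put
$$u_\xi(x)=e^{-i\xi\cdot x/h}\,\gamma(\xi-a(x))\,u(x).$$
These are test functions supported in $X$, and $\int|u_\xi(x)|^2d\xi=|u(x)|^2$. With $\eta=\xi-a(x)$,
$$(-ih\nabla+A+a)u_\xi=e^{-i\xi\cdot x/h}\gamma(\eta)\Big[(-ih\nabla+A)u-\Big(\eta+\frac{ih}{2\sigma^2}(\nabla a)^{\top}\eta\Big)u\Big].$$
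Take the squared modulus and integrate in $\xi$. The cross term is odd in $\eta$ and disappears. Hence
$$\int q_h[A+a](u_\xi)\,d\xi=q_h[A](u)+\int\Big(n\sigma^2+\frac{h^2}{4\sigma^2}|\nabla a|^2\Big)|u|^2 .$$
Apply the hypothesis to each $u_\xi$ and choose $\sigma^2=hL/(2\sqrt n)$. For the last assertion, take $V$ constant and exchange the two potentials. ∎

A linear change of variables extends the lemma to constant metrics.

### 4.2. Change of variables

Let $\mathcal O$ be a corner domain or a cone of $\mathfrak P_n$, and let $W$ be a bounded open set. A *datum* is a pair $(G,A)$ on $\overline{\mathcal O}\cap W$, where $G$ is a $C^1$ field of positive symmetric matrices and $A$ is a $C^2$ potential. It is *$M$-bounded* if $G^{-1},G,\nabla G,A,\nabla A,\nabla^2A$ are bounded by $M$. For $X\subset W$ we define
$$\lambda_h(\mathcal O;X)=\inf_u\frac{\int_{\mathcal O}G(-ih\nabla+A)u\cdot\overline{(-ih\nabla+A)u}\;(\det G)^{-1/2}}{\int_{\mathcal O}|u|^2(\det G)^{-1/2}},$$
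the infimum being taken over nonzero test functions supported in $X$.

Let $T=(G,B)$ be a constant metric and a constant field, realized by a linear potential. For a cone $\Pi$ we set
$$\Lambda_R(T,\Pi)=\lambda_1(\Pi;\mathcal B_R),\qquad E(T,\Pi)=\inf_{R>0}\Lambda_R(T,\Pi).$$
Since compactly supported functions form a core, $E(T,\Pi)$ is the bottom of the spectrum. By scaling, $\lambda_h(\Pi;\mathcal B_\rho)=h\Lambda_{\rho/\sqrt h}(T,\Pi)$. By gauge invariance, translating the domain does not change these energies.

Suppose that $G,G^{-1},B$ are bounded by $M$. A fixed test function shows that $E\le C(M)$, and that $\Lambda_R\le C(M,\Pi)$ for $R\ge1$. Comparing the metrics and using Lemma 4.1, we get
$$|E(T,\Pi)-E(T',\Pi)|\le C(M)\,|T-T'|.\tag{4.1}$$

For a variable datum we write $T_x=(G(x),B_x)$ and $E(x)=E(T_x,\Pi_x)$. Both $\lambda_h(\mathcal O;X)$ and $E(x)$ are invariant under diffeomorphisms, if $A$ is transported as a 1-form and $G$ as a metric on covectors. A fixed smooth diffeomorphism, restricted to a relatively compact set, sends $M$-bounded data to $M'$-bounded data.

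### 4.3. Linearization

**Lemma 4.2.** *Let $\mathcal B(c,\rho)$ be a conical ball with $\rho\le12$, on which the datum is $M$-bounded. Then, with $C=C(M,\Pi_c)$,*
$$\big|\lambda_h(\mathcal O;\mathcal B(c,\rho))-h\Lambda_{\rho/\sqrt h}(T_c,\Pi_c)\big|\le Ch\rho\qquad\text{if }h\le\rho^2,\tag{4.2}$$
$$E(c)\le E(x)+C|x-c|\qquad\text{for }x\in\overline{\mathcal O}\cap\mathcal B(c,\rho).\tag{4.3}$$

*Proof.* The set $\mathcal O\cap\mathcal B(c,\rho)$ is star-shaped about $c$, so Taylor's formula applies along segments. Replacing $G$ by $G(c)$ changes Rayleigh quotients by a factor between $(1+C\rho)^{-1}$ and $1+C\rho$. The difference $a$ between $A$ and its affine Taylor polynomial at $c$ satisfies $|\nabla a|\le C\rho$. Lemma 4.1 and the bound $\Lambda_R\le C$ give (4.2).

Next, for a constant $T$, a cone $\Pi\in\mathfrak P_n$ and $x\in\overline\Pi$, we claim that
$$E(T,\Pi)\le E(T,\Pi_x).\tag{4.4}$$
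Indeed, (4.2) in a local map at $x$, with $\rho=h^{1/4}$, gives $hE(T,\Pi)\le h\Lambda_{h^{-1/4}}(T,\Pi_x)+Ch^{5/4}$. Divide by $h$ and let $h\to0$.

In (4.3), $\Pi_x$ is a tangent cone of $\Pi_c$. So (4.4) and (4.1) give
$$E(T_c,\Pi_c)\le E(T_c,\Pi_x)\le E(T_x,\Pi_x)+C|x-c|.\qquad∎$$

*Proof of Theorem 1.1.* Work in a local map at a given point. Inequality (4.3) gives lower semicontinuity there. Along the stratum the tangent cone is constant by (F2), and (4.1) applies. ∎

## 5. Lower and upper bounds for the ground state energy

### 5.1. A local statement

The two bounds are proved together, by induction on the depth.

**Proposition 5.1.** *Let $\mathcal O$ be a corner domain or a cone of $\mathfrak P_n$. Let $K$ be a compact subset of a bounded open set $W$. Assume that the tangent cones at points of $K\cap\overline{\mathcal O}$ have depth at most $\nu$. For each $M$ there is $C$ such that, for all $M$-bounded data on $W$ and all $h\in(0,1]$,*
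$$\lambda_h(\mathcal O;K)\ge h\inf_{W\cap\overline{\mathcal O}}E-Ch^{1+\alpha_\nu},\tag{L}$$
$$\lambda_h(\mathcal O;W)\le hE(x)+Ch^{1+\alpha_\nu}\qquad\text{for all }x\in K\cap\overline{\mathcal O}.\tag{U}$$

*Reductions.* It is enough to treat small $h$, since $0\le E\le C$ and a fixed test function bounds $\lambda_h(\mathcal O;W)$.

It is also enough to treat the *model case*
$$\mathcal O=\Pi\in\mathfrak P_n,\qquad\nu(\Pi)\le\nu,\qquad K=\overline{\mathcal B}_1,\qquad W=\mathcal B_{12}.$$
Indeed, at each point of $K\cap\overline{\mathcal O}$, a local map followed by a dilation identifies a neighborhood contained in $W$ with $\mathcal B_{12}$. Finitely many preimages of $\mathcal B_1$ cover $K\cap\overline{\mathcal O}$. Then (U) follows at once. The bound (L) follows from the IMS formula (A.1) with a fixed partition, which costs $O(h^2)$.

### 5.2. Estimates on polyhedral cones

Let $\Pi$ be polyhedral. We first show that, for constant $M$-bounded $T$,
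$$\Lambda_R(T,\Pi)\le E(T,\Pi)+CR^{-2}\qquad(R>0).\tag{5.1}$$
By (A.1) with a lattice partition, and by Lemma 3.2,
$$E(T,\Pi)+C\rho^{-2}\ge\inf_{x\in\overline\Pi}\lambda_1(\Pi;\mathcal B(x,\rho))\ge\min_c\Lambda_{\kappa\rho}(T,\Pi_c).$$
For each of the finitely many cones $\Pi_c$, fix one conical ball in which it occurs. Dilating this ball about $0$ gives a conical ball of radius $\kappa\rho$, with the same cone, contained in $\mathcal B_{C\rho}$. Hence $\Lambda_{\kappa\rho}(T,\Pi_c)\ge\Lambda_{C\rho}(T,\Pi)$, and (5.1) follows.

Now take a variable datum and $\rho=h^{1/3}$. Given $x\in\overline\Pi\cap\mathcal B_2$, let $\mathcal B(c,r)\supset\mathcal B(x,\rho)$ be the ball of Lemma 3.2. It lies in $W$ for small $h$.

*Lower bound.* By (4.2), $\lambda_h(\Pi;\mathcal B(x,\rho))\ge hE(c)-Ch\rho$. A lattice partition at scale $\rho$ costs $Ch^2\rho^{-2}$. Both errors are $O(h^{4/3})$, which proves (L).

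*Upper bound.* Use (4.2), then (5.1) for the polyhedral cone $\Pi_c$, then (4.3):
$$\lambda_h(\Pi;\mathcal B(c,r))\le hE(c)+C(h^2\rho^{-2}+h\rho)\le hE(x)+Ch^{4/3}.$$
This proves Proposition 5.1 for $\nu=0$.

### 5.3. Estimates on non-polyhedral cones

Let $\nu\ge1$ and assume the proposition for $\nu-1$. Write $\alpha=\alpha_\nu$ and $\alpha'=\alpha_{\nu-1}$, so that
$$(1-2\alpha)\alpha'=\alpha.$$
Let $\Pi$ be non-polyhedral, of depth at most $\nu$, and let $S=S(\Pi)$. Decompose $x=x'+x''\in S\oplus S^\perp$ and set
$$K_0=\{|x'|\le1,\ \tfrac12\le|x''|\le2\},\qquad W_0=\{|x'|<2,\ \tfrac14<|x''|<4\}\subset\mathcal B_5.$$
The induction hypothesis applies to $(\Pi,K_0,W_0)$.

**Rescaling.** Let $c\in S$ with $|c|\le3$, and let $\sqrt h\le r\le2$. Then $c+rW_0\subset\mathcal B_{12}$. The substitution $x=c+rX$ preserves $\Pi$. After a gauge transform, it produces the datum
$$G(c+rX),\qquad r^{-1}\big(A(c+rX)-A(c)\big).$$
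This datum is $M'$-bounded on $W_0$, uniformly in $c$ and $r$, and it has the same local energies. The parameter $h$ becomes $h/r^2$, and Rayleigh quotients are divided by $r^2$. Therefore
$$\lambda_h(\Pi;c+rK_0)\ge h\inf_{(c+rW_0)\cap\overline\Pi}E-Ch(h/r^2)^{\alpha'},\tag{5.2}$$
$$\lambda_h(\Pi;c+rW_0)\le hE(x)+Ch(h/r^2)^{\alpha'}\qquad\text{for }x\in(c+rK_0)\cap\overline\Pi.\tag{5.3}$$
For a constant $T$, these bounds hold for all $c\in S$ and all $r\ge\sqrt h$, because the rescaled datum does not depend on $(c,r)$.

**Partition of unity.** Given $\rho>0$, take a dyadic partition in $|x''|$ starting at scale $\rho$. Multiply each of its elements by a lattice partition in $x'$ at the same scale. This gives $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C\rho^{-2}$, where each $\chi_j$ is supported in a set of one of the forms
$$\mathcal B(c,2\rho)\qquad\text{or}\qquad c+rK_0\ \text{ with }r\ge\rho,\qquad\text{where }c\in S.\tag{5.4}$$

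**Lower bound.** Take $\rho=h^\alpha$, and consider only the sets (5.4) that meet $\overline{\mathcal B}_1$. They satisfy $|c|\le3$ and $r\le2$. Apply (4.2) on sets of the first kind and (5.2) on the others. With (A.1), the total error is at most
$$C\big(h\rho+h(h/\rho^2)^{\alpha'}+h^2\rho^{-2}\big)\le Ch^{1+\alpha}.$$
This proves (L).

**Localization of the tangent problem.** We claim that, for constant $M$-bounded $T$,
$$\Lambda_{5R}(T,\Pi)\le E(T,\Pi)+CR^{-2\alpha'}\qquad(R\ge1).\tag{5.5}$$
Let $E^*=\inf\{E(T,\Pi_x):x\in\overline\Pi\setminus S\}$. Every tangent cone in this infimum occurs at a point of $RK_0$. So (5.3) with $h=1$ gives
$$\Lambda_{5R}(T,\Pi)\le E^*+CR^{-2\alpha'}.$$
On the other hand, use the partition (5.4) with $\rho=R$, the invariance under translations along $S$, and (5.2). This gives
$$E(T,\Pi)\ge\min\big\{\Lambda_{2R}(T,\Pi),\ E^*-CR^{-2\alpha'}\big\}-CR^{-2}.$$
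Since $\Lambda_{2R}\ge\Lambda_{5R}$, the two inequalities imply (5.5). We did not need to know whether $E(T,\Pi)<E^*$.

**Upper bound.** Let $\rho=h^\alpha$, $x\in\overline\Pi\cap\overline{\mathcal B}_1$ and $c=x'$. If $|x''|\ge\rho$, then (5.3) with $r=|x''|$ gives (U). If $|x''|<\rho$, then (4.2), (5.5) and (4.3) give
$$\lambda_h(\Pi;\mathcal B(c,5\rho))\le hE(c)+Ch(h/\rho^2)^{\alpha'}+Ch\rho\le hE(x)+Ch^{1+\alpha}.$$
The proof of Proposition 5.1 is complete. ∎

### 5.4. Proof of Theorem 1.2

Suppose first that $\|A\|_{W^{2,\infty}}=1$. For $h\le1$, apply Proposition 5.1 with $G=I$ and $K=\overline\Omega$. For $h\ge1$, use $\lambda_h\le C$ and $\mathscr E\le C$. The general case follows from the identities $\lambda_h(tA,\Omega)=t^2\lambda_{h/t}(A,\Omega)$ and $\mathscr E(tB,\Omega)=t\,\mathscr E(B,\Omega)$, valid for $t>0$. ∎

## 6. Optimality of the remainders

The main case is $\nu=m\ge1$ and $n=m+2$. We use coordinates $x=(x_1,y)$ with $y=(z,s)\in\mathbb R^m\times\mathbb R$.

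The following picture motivates the construction for $m=1$. At distance $r$ from a conical point, the curvature is of order $1/r$, and the effect (2.1) costs $h(\sqrt h/r)^{2/3}$. If the field intensity grows linearly, moving to distance $r$ also costs $hr$. The best compromise is $r=h^{1/5}$. To make this rigorous, we need a cone whose vertex does not lower the energy.

### 6.1. Reduction to the boundary

We recall the properties of the de Gennes operator, see [DH] and [FH, §3.2]. The first Neumann eigenvalue $\mu(\xi)$ of $-\partial_t^2+(t+\xi)^2$ on $\mathbb R_+$ has a unique minimum $\Theta_0\in(0,1)$. It is attained at a point $\xi_0$ and is non-degenerate. The limits of $\mu$ at infinity are $1$ and $+\infty$. Let $\phi>0$ be the normalized ground state at $\xi_0$, and let $\tau=t+\xi_0$. Then
$$\mu(\xi_0+\eta)-\Theta_0\ge c\min(1,\eta^2),\qquad\langle\tau\phi,\phi\rangle=0.\tag{6.1}$$

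**Lemma 6.1.** *For $\eta\in\mathbb R$ and $\psi$ in the form domain, put*
$$Q_\eta(\psi)=\|\psi'\|^2+\|(\tau+\eta)\psi\|^2-\Theta_0\|\psi\|^2,\qquad v=\langle\psi,\phi\rangle,\qquad\psi^\perp=\psi-v\phi .$$
*With a universal constant $C$,*
$$\|\psi^\perp\|_{H^1}^2+\|(\tau+\eta)\psi-v\tau\phi\|^2+\eta^2|v|^2\le CQ_\eta(\psi).$$

*Proof.* We have $\eta v=\langle(\tau+\eta)\psi-v\tau\phi,\phi\rangle-\langle\psi^\perp,\tau\phi\rangle$. So it suffices to bound the first two terms.

If $|\eta|\ge1$, then by (6.1) $Q_\eta(\psi)$ controls $\|\psi\|^2$, hence also $\|\psi'\|^2$ and $\|(\tau+\eta)\psi\|^2$. This is enough.

If $|\eta|\le1$, then $\eta^2\|\psi\|^2\le CQ_\eta(\psi)$. Put $p^2=\|\psi^\perp\|_{H^1}^2+\|\tau\psi^\perp\|^2$. The spectral gap at $\xi_0$ gives $Q_0(\psi)\ge cp^2$, and (6.1) gives $|\langle\tau\psi,\psi\rangle|\le Cp\|\psi\|$. Thus
$$cp^2\le Q_0(\psi)\le Q_\eta(\psi)+Cp\,|\eta|\,\|\psi\|,$$
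so $p^2\le CQ_\eta(\psi)$. We conclude with $(\tau+\eta)\psi-v\tau\phi=\tau\psi^\perp+\eta\psi$. ∎

**Lemma 6.2.** *There are $\delta_0,c,C>0$ with the following property. Let $f$ be Lipschitz on $\mathbb R^{m+1}$ with $|\nabla f|\le\delta_0$, and let $u$ be a test function on $\{x_1>f(y)\}$. Write*
$$U(t,y)=u(t+f(y),y)=v(y)\phi(t)+U^\perp(t,y),$$
*with $U^\perp(\cdot,y)\perp\phi$, and let $P=D_s+f-\xi_0$. Then*
$$q_1[x_1ds](u)-\Theta_0\|u\|^2\ge c\big(\|Pv\|^2+\|\nabla_zv\|^2+\|U^\perp\|^2\big)-C\big\||\nabla f|\,v\big\|^2 .$$

*Proof.* In the variables $(t,y)$ the form equals
$$\|D_tU\|^2+\|(P+\tau)U-\partial_sf\,D_tU\|^2+\|D_zU-\nabla_zf\,D_tU\|^2 .$$
Put $Q=\|D_tU\|^2+\|(P+\tau)U\|^2-\Theta_0\|U\|^2$. For fixed $z$, the operator $P$ is conjugate to $D_s$ by a phase independent of $t$. A Fourier transform in $s$ and Lemma 6.1 then give
$$D_tU=-iv\phi'+R_1,\qquad(P+\tau)U=v\tau\phi+R_2,$$
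$$\|R_1\|^2+\|R_2\|^2+\|U^\perp\|^2+\|Pv\|^2\le CQ .$$
Expanding the squares,
$$q_1[x_1ds](u)-\Theta_0\|u\|^2\ge Q-2\operatorname{Re}\langle\partial_sf\,D_tU,(P+\tau)U\rangle+\tfrac12\|D_zU\|^2-\big\||\nabla f|D_tU\big\|^2 .$$
The product $-iv\phi'\,\overline{v\tau\phi}$ is purely imaginary. Hence the two error terms are together bounded by
$$C\big\||\nabla f|v\big\|\,Q^{1/2}+C\big\||\nabla f|v\big\|^2+C\delta_0Q .$$
For small $\delta_0$ this is at most $\frac12Q+C\||\nabla f|v\|^2$. Finally $\|D_zU\|\ge\|\nabla_zv\|$. ∎

### 6.2. A Hardy inequality for the effective operator

For $w\in\mathbb R^{m+1}$ we define
$$r_j=(w_1^2+\dots+w_j^2)^{1/2},\qquad\theta_j=\frac{r_j}{r_{j+1}},\qquad\vartheta=\sum_{j=1}^m\theta_j,\qquad F=\sum_{j=1}^m\frac{r_j^2}{r_{j+1}},$$
with $r_0=\theta_0=0$. The function $F$ is homogeneous of degree one and Lipschitz. It is smooth where $r_2>0$, and
$$0\le F\le|w|\,\vartheta,\qquad|\nabla F|\le3\vartheta,\qquad\vartheta\le m.\tag{6.2}$$

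**Lemma 6.3.** *There is $c=c(m)>0$ such that, for $0<\delta\le1$ and all test functions $v$ on $\mathbb R^{m+1}$,*
$$\|(D_{m+1}+\delta F)v\|^2+\sum_{j\le m}\|D_jv\|^2\ge c\,\delta\int\big(\vartheta+(1+r_2)^{-2/3}\big)|v|^2 .$$

*Proof.* By the dilation $w\mapsto\sqrt\delta\,w$ it suffices to treat $\delta=1$. Let $\mathsf t$ denote the left-hand side, and set
$$\ell=(1+r_2)^{1/3},\qquad I=\int\ell^{-2}|v|^2 .$$
For $j\le m$, let $g_j$ be the function $w_j/\ell$ truncated to $[-1,1]$. Then $|\nabla g_j|\le2/\ell$, and the commutator estimate (A.2) gives
$$\int g_j\,\partial_jF\,|v|^2\le\mathsf t+2\sqrt{I\,\mathsf t}.\tag{6.3}$$
Moreover
$$\partial_jF=w_j\Big[\sum_{i=j}^m\frac{2-\theta_i^2}{r_{i+1}}-\frac{\theta_{j-1}^2}{r_j}\Big],\qquad\text{so}\qquad g_j\,\partial_jF\ge\frac{|g_jw_j|}{r_{j+1}}-\theta_{j-1}^2.\tag{6.4}$$

*Step 1: the bound on $I$.* Fix $w_2,\dots,w_{m+1}$ and put $L=(1+|w_2|)^{1/3}$. Then $L^3\le\ell^3\le L^3+|w_1|$. If $|w_1|\ge L$, we have $\ell^3\le2|w_1|^3$, and (6.4) gives
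$$g_1\partial_1F\ge\frac{|g_1w_1|}{\ell^3}\ge\frac1{2\ell^2}.$$
Also $g_1\partial_1F\ge0$ everywhere. If $|w_1|\le2L$, then $\ell$ and $L$ are comparable, and we have the one-dimensional inequality
$$L^{-2}\int_{-L}^{L}|v|^2\,dw_1\le C\int_{-2L}^{2L}|\partial_1v|^2\,dw_1+CL^{-2}\int_L^{2L}|v|^2\,dw_1 .$$
Together these give $I\le C\big(\|\partial_1v\|^2+\int g_1\partial_1F\,|v|^2\big)$. By (6.3), $I\le C(\mathsf t+\sqrt{I\,\mathsf t})$, that is, $I\le C\mathsf t$.

*Step 2: the angles.* We have $\theta_j\le|w_j|/r_{j+1}+\theta_{j-1}$. If $|w_j|\ge\ell$, then $|g_j|=1$. Otherwise $|w_j|/r_{j+1}\le\min(1,\ell/r_2)\le2\ell^{-2}$. With (6.4) we get, almost everywhere,
$$\theta_j\le g_j\,\partial_jF+2\theta_{j-1}+2\ell^{-2}.$$
By (6.3), Step 1 and induction on $j$, we obtain $\int\theta_j|v|^2\le C\mathsf t$. ∎

### 6.3. The model cone

Let $e_m$ be the last basis vector of the $z$ variables, and set
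$$\Phi(y)=\big(z-\tfrac12|y|\,e_m,\ s\big),\qquad f=\delta\,F\circ\Phi,\qquad\Pi=\{x_1>f(y)\}.$$
The map $\Phi$ is homogeneous and differs from the identity by a $\frac12$-Lipschitz map. So it is bi-Lipschitz, it is a diffeomorphism outside $0$, and $\frac12|y|\le|\Phi(y)|\le\frac32|y|$. From now on $r_j,\theta_j,\vartheta$ are evaluated at $w=\Phi(y)$. The role of $\Phi$ is to move the directions where $\vartheta$ is small into the half-space $z_m>0$.

**Lemma 6.4.** *We have $\Pi\in\mathfrak P_n$, and $\Omega=\Pi\cap\mathcal B_1$ is a corner domain.*

*Proof.* Let $F_k=\sum_{1\le j<k}r_j^2/r_{j+1}$ and $\mathcal C_k=\{x_1>\delta F_k(w_1,\dots,w_k)\}\subset\mathbb R^{k+1}$, with $\mathcal C_0=\mathbb R_+$. We prove by induction that $\mathcal C_k\in\mathfrak P_{k+1}$.

The section of $\mathcal C_k$ is connected. Let $p$ be a boundary point of this section, and let $w_i$ be the first nonzero $w$-coordinate of $p$. Near $p$, central projection identifies the section with the slice of $\mathcal C_k$ on which $w_i$ is fixed. There $F_k-F_{i-1}$ is smooth. Subtracting $\delta(F_k-F_{i-1})$ from $x_1$ maps the slice locally onto $\mathcal C_{i-1}\times\mathbb R^{k-i}$. This cone belongs to $\mathfrak P_k$ by (F4), and (F1) allows us to normalize the differential.

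The homogeneous homeomorphism $(x_1,y)\mapsto(x_1,\Phi(y))$ sends $\Pi$ onto $\mathcal C_{m+1}$, and it is a diffeomorphism near $\partial\Pi\setminus\{0\}$. So $\Pi\in\mathfrak P_n$. At points of $\overline\Omega$ on the unit sphere, polar coordinates and (F4) provide the tangent cones of $\Omega$. ∎

**Proposition 6.5.** *There are $\delta_1,c_0>0$, depending only on $m$, such that for $\delta\le\delta_1$, $b\ge\frac12$, $h>0$ and all test functions $u$ on $\Pi$,*
$$q_h[b\,x_1ds](u)\ge h\int_\Pi\big(b\,\Theta_0+c_0\delta\,V_h(y)\big)|u|^2,\qquad V_h=\vartheta+\Big(1+\frac{r_2}{\sqrt h}\Big)^{-2/3}.$$

*Proof.* Let first $h=b=1$. The map $\Phi$ is bi-Lipschitz and pulls the 1-form $\delta F\,dw_{m+1}$ back to $f\,ds$. So, after a gauge transform removing $\xi_0$, Lemma 6.3 gives
$$\|Pv\|^2+\|\nabla_zv\|^2\ge c\,\delta\int V_1|v|^2 ,$$
with $c=c(m)$. By (6.2), $|\nabla f|^2\le C\delta^2V_1$. For small $\delta$, the negative term in Lemma 6.2 is therefore absorbed. Since $V_1\le m+1$ depends only on $y$,
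$$\int V_1|u|^2\le\int V_1|v|^2+(m+1)\|U^\perp\|^2 .$$
This proves the case $h=b=1$. The general case follows from the dilation of ratio $\sqrt{h/b}$ and the inequality $bV_{h/b}\ge\frac12V_h$. ∎

### 6.4. Proof of Theorem 1.3 for $n=\nu+2$, $\nu\ge1$

On $\Omega=\Pi\cap\mathcal B_1$ we consider the potential
$$A=x_1\big(1+z_m+N|x|^2\big)\,ds .$$
We will fix $\delta$ small first, and then $N$ large. The field is $B=b\,dx_1\wedge ds+\sum_j\omega_j\,dz_j\wedge ds$, where
$$b=1+z_m+N|x|^2+2Nx_1^2,\qquad\omega=x_1(e_m+2Nz).$$
We have $b\ge1-1/(4N)\ge(1+\Theta_0)/2$ for large $N$. In particular $B$ does not vanish.

**The lowest local energy.** Consider the boundary points $(f(y),y)$ with $\Phi(y)=(\varepsilon^{m+1},\varepsilon^m,\dots,\varepsilon)$, and let $\varepsilon\to0$. These are regular points tending to $0$, and $\vartheta\to0$ along them. By (6.2), their tangent half-spaces tend to $\{x_1>0\}$, while $B_x\to dx_1\wedge ds$. The energy of this limit configuration is $\Theta_0$. After rotating the half-spaces, (4.1) gives
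$$\mathscr E(B,\Omega)\le\Theta_0.\tag{6.5}$$

**Lower bound for the eigenvalue.** Put $\rho=h^{1/3}$ and $\alpha=\alpha_m\le\frac15$. We show that, for small $h$, every test function supported in a ball $\mathcal B(p,\rho)$ satisfies
$$q_h[A](u)\ge h(\Theta_0+ch^\alpha)\|u\|^2.\tag{6.6}$$

*Case 1: the ball does not meet $\partial\Omega$.* Then (A.2), with $g=1$ on the support of $u$, gives $q_h[A](u)\ge h\int b|u|^2$. This implies (6.6).

*Case 2: the ball meets $\partial\Omega$ and $|p|\le\frac34$.* The ball then contains a point $p'\in\partial\Pi$, and $u$ is a test function on $\Pi$. Up to a gauge transform,
$$A=b(p')\,x_1ds+a,\qquad|\nabla a|\le|\omega(p')|+C_N\rho\quad\text{on the ball}.$$
Since $p'$ lies on the graph of $f$, every point $(x_1,y)$ of the ball satisfies
$$b(p')\ge1+z_m+N|y|^2-C_N\rho,\qquad|\omega(p')|\le f(y)(1+2N|y|)+C_N\rho .$$
Proposition 6.5 and Lemma 4.1 therefore give
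$$q_h[A](u)\ge h\int\big(\Theta_0+Z(y)-C_N\rho\big)|u|^2,$$
where
$$Z=\Theta_0(z_m+N|y|^2)-\sqrt n\,f\,(1+2N|y|)+c_0\delta V_h .$$
By (6.2), $f\le\frac32\delta|y|\vartheta$. Also $z_m=w_m+\frac12|y|$ and $|w_m|\le\theta_m|w|\le\frac32|y|\vartheta$. Hence, with $C_1=C_1(m)$,
$$Z\ge\tfrac12\Theta_0|y|+(\Theta_0-C_1\delta)N|y|^2-C_1|y|\vartheta+c_0\delta V_h .$$
Fix $\delta\le\delta_1$ so small that $C_1\delta\le\Theta_0/2$ and $\Omega$ is a Lipschitz domain. Since $\vartheta\le m$,
$$C_1|y|\vartheta\le\tfrac12c_0\delta\,\vartheta+\frac{mC_1^2}{2c_0\delta}\,|y|^2 .$$
So for large $N$ we have $Z\ge c(|y|+V_h)$.

Let $t=\max(|w|,\theta_1,\dots,\theta_m)$. Then $r_2=\theta_2\cdots\theta_m|w|\le t^m$, and
$$Z\ge c\Big(t+\big(1+t^mh^{-1/2}\big)^{-2/3}\Big)\ge c'h^\alpha .$$
The last inequality is clear if $t\ge h^\alpha$. If $t\le h^\alpha$, it follows from $t^mh^{-1/2}\le h^{-3\alpha/2}$. Since $\rho=o(h^\alpha)$, we obtain (6.6).

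*Case 3: $|p|>\frac34$.* On the support of $u$ we have $b\ge N/4$. Put $\ell=\sqrt{h/N}$ and $g=\min(1,\operatorname{dist}(\cdot,\partial\Omega)/\ell)$, and write $q=q_h[A](u)$. By (A.2),
$$\tfrac14hN\int g|u|^2\le q+\sqrt{hN}\,\|u\|\,q^{1/2}.$$
Since $\Omega$ is Lipschitz, integration along segments transverse to the boundary gives, for small $\ell$,
$$\|u\|^2\le C_\Omega\Big(\int g|u|^2+\ell^2\big\|\nabla|u|\big\|^2\Big).$$
The diamagnetic inequality bounds $\ell^2\|\nabla|u|\|^2$ by $q/(hN)$. Combining these estimates, $q\ge c_\Omega hN\|u\|^2$ with $c_\Omega$ independent of $N$. We take $N\ge1/c_\Omega$, and (6.6) holds.

**Conclusion.** A lattice partition at scale $\rho$ costs $O(h^{4/3})=o(h^{1+\alpha})$. So (6.5) and (6.6) give
$$\lambda_h(A,\Omega)\ge h\,\mathscr E(B,\Omega)+c\,h^{1+\alpha_m}.$$
The depth of $\Omega$ is at most $n-2=m$. By Theorem 1.2 it cannot be smaller. ∎

### 6.5. The remaining cases

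For $n=3$ and $\nu=0$, the unit ball is an example by (2.1). It remains to raise the dimension at fixed depth.

Let $(\Omega_0,A_0)$ be an example in $\mathbb R^{n_0}$, translated so that $\overline{\Omega}_0\subset\{x_{n_0}>1\}$. For $k\ge1$ set
$$\Omega=\{(x',\zeta)\in\mathbb R^{n_0-1}\times\mathbb R^{k+1}:(x',|\zeta|)\in\Omega_0\},$$
and let $A$ be the pullback of $A_0$ under $(x',\zeta)\mapsto(x',|\zeta|)$. Up to rotations, the tangent cones of $\Omega$ are those of $\Omega_0$ multiplied by $\mathbb R^k$, and the frozen fields are extended by zero. So $\Omega$ is a corner domain with the same depth and the same lowest local energy.

Use polar coordinates in $\zeta$ and drop the angular derivatives. Substituting $|\zeta|^{k/2}u$ for $u$ removes the weight in the measure, and gives
$$\lambda_h(A,\Omega)^{1/2}\ge\lambda_h(A_0,\Omega_0)^{1/2}-Ch .$$
Hence $\lambda_h(A,\Omega)\ge\lambda_h(A_0,\Omega_0)-Ch^{3/2}$, and $h^{3/2}=o(h^{1+\alpha_\nu})$. Theorem 1.3 is proved. ∎

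## 7. Conclusion

The optimal two-sided remainder is determined by the depth of the domain. In dimension 3 it is $h^{4/3}$ without conical points and $h^{6/5}$ with them. The domain of Section 6.4 coincides with its tangent cone near the vertex. So for variable fields the rate $h^{5/4}$ can fail even when the local map is trivial, compare [BDP, §9.5].

Two questions are not settled here. First, our examples saturate the upper bound, and we do not know whether the lower bound alone holds with a larger exponent. Second, in dimension 2 the exponent $4/3$ is attained by vanishing fields, and we make no claim of optimality for non-vanishing ones.

## Appendix. Magnetic identities

**IMS formula** (see [BDP, Appendix A]). If $\sum\chi_j^2=1$ is a smooth, locally finite, real partition of unity, then
$$q_h[A](u)=\sum_jq_h[A](\chi_ju)-h^2\sum_j\big\||\nabla\chi_j|\,u\big\|^2.\tag{A.1}$$
With a metric, $|\nabla\chi_j|^2$ is replaced by $G\nabla\chi_j\cdot\nabla\chi_j$. A *lattice partition at scale $\rho$* is obtained by dilating a fixed periodic partition. Its elements are supported in balls of radius $\rho/2$, and $\sum|\nabla\chi_j|^2\le C\rho^{-2}$.

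**Commutator estimate** (cf. [Mo]). Let $A$ be Lipschitz. Let $g$ be real and Lipschitz, with $|g|\le1$ and $g=0$ on $\partial\mathcal O$. For every test function $u$ on $\mathcal O$,
$$h\Big|\int g\,B_{jk}|u|^2\Big|\le q_h[A](u)+h\,\big\||\nabla g|\,u\big\|\;q_h[A](u)^{1/2}.\tag{A.2}$$
Indeed, the operators $X_j=-ih\partial_j+A_j$ satisfy $[X_j,X_k]=-ihB_{jk}$. Since $gu\in H^1_0(\mathcal O)$,
$$-ih\int gB_{jk}|u|^2=\langle X_ku,X_j(gu)\rangle-\langle X_ju,X_k(gu)\rangle .$$
Expanding $X_j(gu)=gX_ju-ih(\partial_jg)u$ and using the Cauchy–Schwarz inequality gives (A.2).
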